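# Lagrangian approach to Gilbert damping in closed Heisenberg systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lagrangian is considered in which every moment $\mathbf m$ of a classical Heisenberg ferromagnet is exchange coupled to an antiferromagnetic chain of bath spins $\boldsymbol\sigma$. All spins are varied independently, and without applied fields the system is conservative and reversible. We prove that its long-wavelength motion obeys the Landau-Lifshitz-Gilbert equation if the bath starts near its ground state. The proof holds for arbitrary amplitudes and for every nonzero system-bath coupling. For a uniform bath, and for one with independent random bonds, the damping constant is $\alpha=1/(2S\mp1)$. Here $S$ is the ratio of the two spin lengths, and the upper sign refers to antiferromagnetic coupling. For slowly driven moments and a finite range of couplings, an almost conserved quantity of the chain yields explicit error bounds over a diverging number of precession periods.

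## I. Introduction

The motion of magnetic moments is reversible on the atomic scale and damped on the mesoscopic one, where it is described by the Landau-Lifshitz-Gilbert equation (LLG) [1,2]. A derivation of the damping has to embed the moments in a reservoir and then eliminate the reservoir. For harmonic oscillators this can be done exactly. One finds the LLG if the spectral density is Ohmic [3,4], and memory or inertial terms otherwise [5–7]. Conduction electrons have been treated by adiabatic scattering theory [8] and by linear response and simulation [9].

A reservoir of interacting spins is harder to eliminate, because its own equations are nonlinear. Spin pumping into quantum chains was computed in [10] for small amplitudes and to second order in the interface coupling. The relaxation of impurities on a classical Heisenberg chain was studied numerically in [11]. The recent derivation of the LLG in [12] starts from a quantum equation which is already dissipative. Rigorous continuum limits of closed spin systems are given in [13,14], but they lead to undamped equations. Our starting point is the Lagrangian of Bose and Trimper [15] for moments $\mathbf m$ in a bath of spins $\boldsymbol\sigma$. They obtain the LLG by imposing the constraint $\delta\boldsymbol\sigma=-\kappa\,\delta\mathbf m$ on the variations. The bath is then left without an equation of motion, and the damping is proportional to the free constant $\kappa$.

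In the present paper the constraint is removed and the damping is calculated. We prove that the LLG field equation is the long-wavelength limit of a finite lattice of spins with nearest-neighbor Heisenberg exchange. The bath is not linearized, the coupling is not weak, and no spectral density is postulated. To our knowledge this is the first rigorous derivation of Gilbert damping from a Hamiltonian system consisting only of spins.

Several known ideas enter. Friction by radiation into a string or a harmonic chain goes back to Lamb [16] and Rubin [17], and strings were attached to every point of a medium in [18]. The sigma-model description of an antiferromagnetic chain [19] and the half spin at its end [20] are standard. Our treatment of the limiting bath adapts the characteristic conservation law [21] and the weak formulation [22] of that model.

## II. The Lagrangian

The moments are unit vectors $\mathbf m_x$ on the periodic lattice $(\mathbb Z/N\mathbb Z)^d$. With $h=1/N$ and $\varepsilon=h^2$, the mesoscopic coordinates are $\mathbf r=hx$ on the unit torus and $T=\varepsilon t$. A single moment is included as the case $d=0$, with $\varepsilon$ a free parameter. Each moment carries its own chain of unit vectors $\boldsymbol\sigma_{x,1},\dots,\boldsymbol\sigma_{x,L}$. A bath spin has angular momentum one, and a moment has angular momentum $S>0$.

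As in [15] we write $\mathcal L=\mathcal L^{(m)}+\mathcal L^{(\sigma)}+\mathcal L^{(m\sigma)}$, now with

$$
\mathcal L^{(m)}=\sum_x\big[S\,\mathbf A(\mathbf m_x)\cdot\dot{\mathbf m}_x-\varepsilon V(\mathbf m_x,hx,\varepsilon t)\big]-\frac J2\sum_{\langle xx'\rangle}|\mathbf m_x-\mathbf m_{x'}|^2, \tag{1}
$$

$$
\mathcal L^{(\sigma)}=\sum_x\Big[\sum_{j=1}^{L}\mathbf A(\boldsymbol\sigma_{x,j})\cdot\dot{\boldsymbol\sigma}_{x,j}-\frac12\sum_{j=1}^{L-1}J_j|\boldsymbol\sigma_{x,j}+\boldsymbol\sigma_{x,j+1}|^2\Big], \tag{2}
$$

$$
\mathcal L^{(m\sigma)}=-K\sum_x\mathbf m_x\cdot\boldsymbol\sigma_{x,1}. \tag{3}
$$

Here $\mathbf A$ is the monopole potential, defined in patches by $\nabla_{\mathbf m}\times\mathbf A=\mathbf m/|\mathbf m|^3$. The smooth function $V$ describes anisotropy and applied fields. The couplings $J>0$, $K\ne0$ and $J_j$ do not depend on $\varepsilon$. The $J_j$ lie between two positive constants, and we assume that the means

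$$
a=\lim_{l\to\infty}\frac1l\sum_{k=1}^l\frac1{J_{2k}},\qquad b=\lim_{l\to\infty}\frac1l\sum_{k=1}^l\frac1{J_{2k-1}} \tag{4}
$$

exist. The chains are long in the sense that $\varepsilon L\to\infty$ as $\varepsilon\to0$.

Let $\zeta=\operatorname{sgn}K$. The substitution $(\mathbf m,S,K)\to(-\mathbf m,-S,-K)$, with $V$ reflected accordingly, preserves the equations of motion. None of our arguments uses the sign of $S$. We therefore take $K>0$ in the derivations and restore $\zeta$ in the results.

Put $\boldsymbol\sigma_0=\mathbf m$ and $J_0=K$, and suppress the index $x$. Independent variation of all unit vectors gives

$$
\dot{\boldsymbol\sigma}_j=\mathbf I_j-\mathbf I_{j-1}\quad(j\ge1),\qquad \mathbf I_j=J_j\,\boldsymbol\sigma_j\times\boldsymbol\sigma_{j+1},\qquad \mathbf I_L=0, \tag{5}
$$

$$
S\,\partial_T\mathbf m=-\mathbf m\times\Big(J\nabla_h^2\mathbf m-\frac{\partial V}{\partial\mathbf m}\Big)+\frac{\mathbf I_0}{\varepsilon}, \tag{6}
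$$

where $\nabla_h$ and $\nabla_h^2$ are the lattice gradient and Laplacian in $\mathbf r$. The excitation energy of one chain, in units of $\varepsilon$, is

$$
E(T)=\frac1{2\varepsilon}\sum_{j=0}^{L-1}J_j|\boldsymbol\sigma_j+\boldsymbol\sigma_{j+1}|^2 . \tag{7}
$$

Lattice quantities are regarded as step functions of $\mathbf r$. For a unit vector field $\mathbf m^0\in H^1$ we assume that

$$
\mathbf m|_{T=0}\to\mathbf m^0,\quad \nabla_h\mathbf m|_{T=0}\to\nabla\mathbf m^0\quad\text{in }L^2,\qquad \int E(\mathbf r,0)\,d\mathbf r\to0 . \tag{8}
$$

An example is a smooth $\mathbf m^0$ sampled on the lattice, with the chains in the Néel states $\boldsymbol\sigma_{x,j}=(-1)^j\zeta\,\mathbf m_x$. Nothing is assumed about the bath at later times.

## III. Relation to the Landau-Lifshitz-Gilbert equation

We have to find the limit of the torque $\mathbf I_0/\varepsilon$ in Eq. (6). Consider first one chain on an interval $0<T<T_0$, and let $M=\int_0^{T_0}E\,dT$. Constants $C$ are independent of $\varepsilon$ and of the chain. For $k\ge1$ define

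$$
\mathbf n_k=\boldsymbol\sigma_{2k},\quad
\mathbf u_k=\frac{\boldsymbol\sigma_{2k}+\boldsymbol\sigma_{2k+1}}\varepsilon,\quad
\mathbf v_k=\frac{\boldsymbol\sigma_{2k-1}+\boldsymbol\sigma_{2k}}\varepsilon,\quad
\mathbf p_k=\frac{\mathbf I_{2k}}\varepsilon,\quad
\mathbf q_k=\frac{\mathbf I_{2k-1}}\varepsilon, \tag{9}
$$

and let $\mathbf p_0=\mathbf I_0/\varepsilon$. We regard the variables (9) as step functions of a depth $y$, constant for $\varepsilon(k-1)\le y<\varepsilon k$. For small $\varepsilon$ they are defined on any bounded range of $y$. By Eq. (7) the squared $L^2(dT\,dy)$ norms of $\mathbf u,\mathbf v,\mathbf p,\mathbf q$ are at most $CM$. Eq. (5) gives the exact relations

$$
\begin{aligned}
\partial_T\mathbf n_k&=\mathbf p_k-\mathbf q_k, & \mathbf n_{k+1}-\mathbf n_k&=\varepsilon(\mathbf v_{k+1}-\mathbf u_k),\\
\varepsilon\,\partial_T\mathbf u_k&=\mathbf q_{k+1}-\mathbf q_k,\qquad & \varepsilon\,\partial_T\mathbf v_k&=\mathbf p_k-\mathbf p_{k-1},
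\end{aligned} \tag{10}
$$

$$
\mathbf p_k/J_{2k}=\mathbf n_k\times\mathbf u_k,\qquad \mathbf q_k/J_{2k-1}=\mathbf v_k\times\mathbf n_k . \tag{11}
$$

Three bounds follow from the energy. Since $\mathbf m-\mathbf n_k=\sum_{j=0}^{2k-1}(-1)^j(\boldsymbol\sigma_j+\boldsymbol\sigma_{j+1})$, the Cauchy-Schwarz inequality yields

$$
|\mathbf m-\mathbf n_k|^2\le C\varepsilon k\,E(T). \tag{12}
$$

Next, a time shift by $\lambda$ changes $\mathbf n_k$ by at most $\lambda^2\int|\mathbf p_k-\mathbf q_k|^2dT$ in squared $L^2$ norm. Combining this with Eq. (12) and averaging over $1\le k\le\lceil\lambda/\varepsilon\rceil$, we obtain

$$
\int_0^{T_0-\lambda}|\mathbf m(T+\lambda)-\mathbf m(T)|^2dT\le C(\lambda+\varepsilon)M . \tag{13}
$$

Finally, take $\varphi\in C_c^\infty(0,T_0)$ and put $\mathbf P_k=\int\varphi\,\mathbf p_k\,dT$. Eq. (10) gives $\mathbf P_k-\mathbf P_{k-1}=-\varepsilon\int\varphi'\mathbf v_k\,dT$. Hence

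$$
|\mathbf P_k-\mathbf P_l|^2\le C_\varphi\,\varepsilon|k-l|\,M\quad(k,l\ge0),\qquad |\mathbf P_0|^2\le C_\varphi M . \tag{14}
$$

The second bound follows from the first by averaging over $1\le k\le\lceil1/\varepsilon\rceil$. The time averages of $\mathbf q_k$, $k\ge1$, obey bounds of the same kind.

We now mark the lattice fields by a superscript $\varepsilon$ and consider any sequence $\varepsilon\to0$ along which

$$
\sup M^\varepsilon<\infty,\qquad E^\varepsilon(0)\to0,\qquad \mathbf m^\varepsilon(0)\to\mathbf m^0,\qquad \mathbf m^\varepsilon\to\mathbf m\ \text{ in }L^2(0,T_0). \tag{15}
$$

Along a subsequence, $\mathbf u^\varepsilon,\mathbf v^\varepsilon,\mathbf p^\varepsilon,\mathbf q^\varepsilon$ converge weakly in $L^2$ on bounded rectangles. By the first line of Eq. (10) and the Kolmogorov-Riesz criterion, we may assume that $\mathbf n^\varepsilon$ converges there strongly and almost everywhere to a unit vector field $\mathbf n$.

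At $T=0$ the fields $\mathbf u^\varepsilon,\mathbf v^\varepsilon$ tend to zero in $L^2$, and $\mathbf n^\varepsilon\to\mathbf m^0$ locally uniformly by Eq. (12). We may therefore continue the limit to $T<0$ by $\mathbf n=\mathbf m^0$ and $\mathbf u=\mathbf v=\mathbf p=\mathbf q=0$. In the sense of distributions on $\Omega=\{T<T_0,\ y>0\}$ it then satisfies

$$
\partial_T\mathbf n=\mathbf p-\mathbf q,\qquad \partial_y\mathbf n=\mathbf v-\mathbf u,\qquad \partial_T\mathbf u=\partial_y\mathbf q,\qquad \partial_T\mathbf v=\partial_y\mathbf p . \tag{16}
$$

The right sides of Eq. (11) converge weakly, because $\mathbf n^\varepsilon$ is bounded and converges strongly. On the left sides, the step function $1/J_{2k}$ tends weak-$*$ to $a$ by Eq. (4). The average $\int\varphi\,\mathbf p^\varepsilon dT$ converges locally uniformly in $y$, by Eq. (14) and the Arzelà-Ascoli argument. Thus $\mathbf p^\varepsilon/J_{2k}$ tends weakly to $a\mathbf p$, and likewise $\mathbf q^\varepsilon/J_{2k-1}$ tends to $b\mathbf q$. Moreover $\mathbf n_k\cdot\mathbf u_k=\varepsilon|\mathbf u_k|^2/2$ and $\mathbf n_k\cdot\mathbf v_k=\varepsilon|\mathbf v_k|^2/2$ tend to zero in $L^1$. All four limit fields are therefore perpendicular to $\mathbf n$, and

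$$
a\mathbf p=\mathbf n\times\mathbf u,\qquad b\mathbf q=\mathbf v\times\mathbf n . \tag{17}
$$

The nonlinear system (16), (17) can be solved exactly. Introduce the speed $c=1/\sqrt{ab}$ and the amplitude of the waves running toward the moment,

$$
\mathbf w=\sqrt a\,\mathbf p+\sqrt b\;\mathbf n\times\mathbf q=\frac{\mathbf n\times\mathbf u}{\sqrt a}+\frac{\mathbf v}{\sqrt b}. \tag{18}
$$

Since $\mathbf n\in H^1_{\rm loc}(\Omega)$, the equation $\partial_T\mathbf u=\partial_y\mathbf q$ may be tested with $\boldsymbol\xi\times\mathbf n$ for any test field $\boldsymbol\xi$. This justifies the product rule when we apply $\partial_T$ to the second form of $\mathbf w$ and $\partial_y$ to the first. The result is

$$
(\partial_T-c\,\partial_y)\mathbf w=\frac1{\sqrt a}\big(\partial_T\mathbf n\times\mathbf u-\partial_y\mathbf n\times\mathbf q\big). \tag{19}
$$

The right side is locally integrable, so $\mathbf w$ is absolutely continuous on almost every line $y+cT=\text{const}$. The right side is also parallel to $\mathbf n$, being a sum of cross products of tangent vectors, whereas $\mathbf w\perp\mathbf n$. Hence $|\mathbf w|$ is constant on these lines. Each of them reaches $T<0$ inside $\Omega$, and we conclude that $\mathbf w=0$.

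It follows that $\mathbf q=\sqrt{a/b}\;\mathbf n\times\mathbf p$. Eqs. (16) and (17) now give $\partial_T\mathbf n=\mathbf p-\sqrt{a/b}\;\mathbf n\times\mathbf p=-c\,\partial_y\mathbf n$. So $\mathbf n$ depends only on $T-y/c$, and Eq. (12) identifies its boundary value as $\mathbf m$. Solving for $\mathbf p$ we find

$$
\mathbf n(T,y)=\mathbf m(T-y/c),\qquad \mathbf p=\theta\,\partial_T\mathbf n+G\,\mathbf n\times\partial_T\mathbf n, \tag{20}
$$

where $\mathbf m=\mathbf m^0$ for negative arguments and

$$
\theta=\frac b{a+b},\qquad G=\frac{\sqrt{ab}}{a+b}. \tag{21}
$$

In particular $\mathbf m\in H^1(0,T_1)$ for every $T_1<T_0$, and $\mathbf m(0)=\mathbf m^0$. By Eq. (14), every limit point of $\mathbf P_0^\varepsilon$ lies within $C\sqrt y$ of $\int\varphi\,\mathbf p(T,y)\,dT$. Letting $y\to0$ gives

$$
\frac{\mathbf I_0}{\varepsilon}\ \longrightarrow\ \theta\,\partial_T\mathbf m+G\,\mathbf m\times\partial_T\mathbf m \tag{22}
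$$

in the sense of distributions.

We also need the energy which the chain has absorbed. Use $J_{2k}|\mathbf u_k|^2\ge2\boldsymbol\xi\cdot\mathbf u_k-|\boldsymbol\xi|^2/J_{2k}$ with a test field $\boldsymbol\xi$, pass to the limit, and let $\boldsymbol\xi\to\mathbf u/a$. Treat $\mathbf v$ in the same way. The limiting energy density is then at least $\frac12(|\mathbf u|^2/a+|\mathbf v|^2/b)=a\theta|\partial_T\mathbf n|^2$. Since $ca\theta=G$, every continuous $\psi\ge0$ satisfies

$$
\liminf\int_0^{T_0}\psi\,E^\varepsilon\,dT\ \ge\ G\int_0^{T_0}\psi(T)\int_0^T|\partial_T\mathbf m|^2\,dT'\,dT . \tag{23}
$$

The right sides of Eqs. (22) and (23) do not depend on the subsequence. Both relations therefore hold along every sequence obeying (15).

Let us return to the whole lattice. With $\mathcal E_h=\int\big(\frac J2|\nabla_h\mathbf m^\varepsilon|^2+V\big)d\mathbf r$, the exact energy balance reads

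$$
\frac d{dT}\Big(\mathcal E_h+\int E^\varepsilon d\mathbf r\Big)=\int\partial_TV\,d\mathbf r , \tag{24}
$$

where $\partial_TV$ refers to the explicit time dependence. Together with Eq. (8), it bounds $\nabla_h\mathbf m^\varepsilon$ in $L^\infty(0,T_0;L^2)$ and gives $\int M^\varepsilon d\mathbf r\le C$. The first bound controls spatial shifts of $\mathbf m^\varepsilon$, and the second controls time shifts through Eq. (13). By the Kolmogorov-Riesz criterion and a diagonal argument, a subsequence converges in $L^2(dT\,d\mathbf r)$ on every bounded time interval. After a further extraction, the last three conditions in (15) hold for almost every $\mathbf r$.

The first condition in (15) may fail, because energy can concentrate in a few chains. We show that these chains do not contribute. By Fatou's lemma $\liminf M^\varepsilon(\mathbf r)$ is integrable. For almost every $\mathbf r$ the right side of Eq. (22) is thus defined, and Eq. (22) holds along every subsequence on which $M^\varepsilon(\mathbf r)$ stays bounded.

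Let $\mathbf f^\varepsilon(\mathbf r)$ and $\mathbf f(\mathbf r)$ be the two sides of Eq. (22) integrated against $\varphi$. Eq. (14) gives $|\mathbf f^\varepsilon|^2\le CM^\varepsilon$ and $|\mathbf f|^2\le C\liminf M^\varepsilon$, so both are bounded in $L^2$. For fixed $\Lambda$, dominated convergence shows that $(\mathbf f^\varepsilon-\mathbf f)\,1_{\{M^\varepsilon\le\Lambda\}}\to0$ in $L^1$. The remaining set has measure at most $C/\Lambda$, so it contributes at most $C\Lambda^{-1/2}$ to the $L^1$ norm. Hence $\mathbf f^\varepsilon\to\mathbf f$ in $L^1$, and Eq. (22) holds as a distribution in $T$ and $\mathbf r$.

The exchange torque $\mathbf m^\varepsilon\times\nabla_h^2\mathbf m^\varepsilon$ is the lattice divergence of $\mathbf m^\varepsilon\times\nabla_h\mathbf m^\varepsilon$, which is a product of a strongly and a weakly convergent factor. We can now pass to the limit in Eq. (6) and obtain

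$$
S_*\,\partial_T\mathbf m=-\mathbf m\times\mathbf H_{\rm eff}+G\,\mathbf m\times\partial_T\mathbf m,\qquad \mathbf H_{\rm eff}=J\nabla^2\mathbf m-\frac{\partial V}{\partial\mathbf m}, \tag{25}
$$

with $S_*=S-\zeta\theta$. The term $\mathbf m\times\nabla^2\mathbf m$ is understood as the divergence of $\mathbf m\times\nabla\mathbf m$.

If $\psi$ is strictly positive on $[0,T_0]$, a finite lower limit in Eq. (23) is attained along a sequence with bounded $M^\varepsilon$. So Eq. (23) holds for almost every $\mathbf r$. We insert it into the integrated form of Eq. (24), using Fatou's lemma and the weak lower semicontinuity of the exchange energy. Since $\psi$ is arbitrary, the continuum energy $\mathcal E=\int(\frac J2|\nabla\mathbf m|^2+V)\,d\mathbf r$ obeys

$$
\mathcal E(T)+G\int_0^T\!\!\int|\partial_T\mathbf m|^2\le\mathcal E(0)+\int_0^T\!\!\int\partial_TV \tag{26}
$$

for almost all $T$. Thus $\mathbf m$ is a global weak solution in the sense of [23].

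It remains to compare $\mathbf m$ with a smooth solution $\bar{\mathbf m}$ having the same initial value. We use the relative-energy argument of [24,25], which is short in our setting. Let $\mathbf B(\mathbf m)$ be the tangential part of $-\partial V/\partial\mathbf m$. Testing Eq. (25) with $\boldsymbol\xi\times\mathbf m$ gives the weak form of

$$
G\,\partial_T\mathbf m+S_*\,\mathbf m\times\partial_T\mathbf m=J\big(\nabla^2\mathbf m+|\nabla\mathbf m|^2\mathbf m\big)+\mathbf B(\mathbf m).
$$

Test this equation with $\partial_T\bar{\mathbf m}$, and its counterpart for $\bar{\mathbf m}$ with $\partial_T\mathbf m$. The sum determines the time derivative of $\int\nabla\mathbf m:\nabla\bar{\mathbf m}$. Combine it with Eq. (26) and with the energy equality for $\bar{\mathbf m}$. For $\boldsymbol\delta=\mathbf m-\bar{\mathbf m}$ one finds

$$
\begin{aligned}
\frac J2\|\nabla\boldsymbol\delta(T)\|^2+G\int_0^T\|\partial_T\boldsymbol\delta\|^2\le\int_0^T\!\!\int\Big\{&\big[S_*\,\partial_T\bar{\mathbf m}\times\boldsymbol\delta+J|\nabla\bar{\mathbf m}|^2\boldsymbol\delta+\mathbf B(\mathbf m)-\mathbf B(\bar{\mathbf m})\big]\cdot\partial_T\boldsymbol\delta\\
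&-J\big(|\nabla\mathbf m|^2-|\nabla\bar{\mathbf m}|^2\big)\,\boldsymbol\delta\cdot\partial_T\bar{\mathbf m}\Big\},
\end{aligned} \tag{27}
$$

with norms in $L^2(d\mathbf r)$. Because $|\boldsymbol\delta|\le2$, the integrand is at most $\frac G2|\partial_T\boldsymbol\delta|^2+C(|\boldsymbol\delta|^2+|\nabla\boldsymbol\delta|^2)$. Also $\|\boldsymbol\delta(T)\|^2\le T\int_0^T\|\partial_T\boldsymbol\delta\|^2$. Gronwall's lemma gives $\boldsymbol\delta=0$. We have proved the main result.

*Let $S>0$ and $K\neq0$ be arbitrary, and assume Eqs. (4) and (8) and $\varepsilon L\to\infty$. Every sequence $\varepsilon\to0$ has a subsequence along which the moments of the system (1)–(3) converge, in $L^2$ on all bounded time intervals, to a global weak solution of Eq. (25). This solution has initial value $\mathbf m^0$ and satisfies Eq. (26). As long as a smooth solution exists, the whole sequence converges to it.*

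For $S_*\ne0$, Eq. (25) is the Gilbert equation

$$
\partial_T\mathbf m=-\gamma\,\mathbf m\times\mathbf H_{\rm eff}+\alpha\,\mathbf m\times\partial_T\mathbf m,\qquad \gamma=\frac1{S-\zeta\theta},\quad \alpha=\frac{\sqrt{\theta(1-\theta)}}{S-\zeta\theta}. \tag{28}
$$

Four cases show what these coefficients mean.

(i) For a uniform bath $a=b$, and therefore

$$
\gamma=\frac2{2S-\zeta},\qquad \alpha=\frac1{2S-\zeta}. \tag{29}
$$

The moment binds half a bath spin, the classical counterpart of the edge spin of [20]. The damping is independent of $|K|$ and of the bath exchange. In particular the limits $K\to0$ and $\varepsilon\to0$ do not commute. Every $\alpha>0$ is realized by a suitable $S$.

(ii) If the $J_j$ are independent and identically distributed, then $a=b$ almost surely. Eq. (29) is thus unchanged by disorder of any bounded strength. It is also unchanged if finitely many bonds near the interface are altered.

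(iii) If the bonds alternate between $J_{\rm odd}$ and $J_{\rm even}$, then $\theta=J_{\rm even}/(J_{\rm odd}+J_{\rm even})$ can take any value in $(0,1)$. The friction coefficient $G=\alpha/\gamma$ is tied to the bound spin $\theta$ by $G^2=\theta(1-\theta)$. It is always positive and never exceeds $1/2$.

(iv) For $K>0$ and $S=\theta$ the bound spin compensates the moment, and precession disappears. Eq. (25) becomes $G\,\partial_T\mathbf m=-\mathbf m\times(\mathbf m\times\mathbf H_{\rm eff})$. For $V=0$ this is the harmonic map heat flow, obtained here as a limit of Hamiltonian dynamics.

## IV. Symmetry and Conservation

For time-independent $V$, Noether's theorem gives the conserved energy in Eq. (24). For $V=0$, a common rotation of all spins changes $\mathcal L$ by a total time derivative. The corresponding charge is

$$
\sum_x\Big(S\,\mathbf m_x+\sum_{j=1}^L\boldsymbol\sigma_{x,j}\Big), \tag{30}
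$$

and $\mathbf I_j$ is its current along a chain. The Gilbert torque is therefore part of a Noether current, and Eq. (22) has the same two-term form as the pumped current of [8].

If $V$ is static and even in $\mathbf m$, reversing the time and all spins maps solutions to solutions. A coupling which breaks time reversal, as invoked in [15], is thus not needed. The direction of time enters through Eq. (8). By Eq. (23), the reverse of a relaxation process starts with an excited bath and violates that condition.

The conservation of $|\mathbf w|$ found in Sec. III has an approximate counterpart on the lattice, which leads to error bounds. We take $J_j=1$ for $j\ge1$, $L=\infty$ and Néel initial states. The deviations from the initial state then solve a differential equation in $\ell^2$, which justifies differentiating the sums below. We allow any finite number of moments, obeying

$$
S\dot{\mathbf m}_x=\boldsymbol\tau_x+\mathbf I_{x,0},\qquad \boldsymbol\tau_x=-\varepsilon\,\mathbf m_x\times\mathbf H_x(\{\mathbf m\},\varepsilon t). \tag{31}
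$$

The fields $\mathbf H_x$ are $C^1$, and $|\mathbf H_x|$, $|\partial_T\mathbf H_x|$ and $\sum_{x'}|\partial\mathbf H_x/\partial\mathbf m_{x'}|$ are bounded by a fixed constant. This covers a single moment, and also a lattice whose internal couplings are of order $\varepsilon$. We require

$$
0<|K|<\frac4{4+\mu^2},\qquad \mu=1-\frac\zeta S . \tag{32}
$$

For $S\ge1/2$ this includes all $0<K<4/5$.

For one chain and $j\ge1$ define

$$
e_j=1+\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1},\qquad \chi_j=\mathbf I_{j-1}\cdot\boldsymbol\sigma_{j+1}=\mathbf I_j\cdot(\boldsymbol\sigma_j\times\mathbf I_{j-1}),\qquad \mathbf w_j=\mathbf I_j+\boldsymbol\sigma_j\times\mathbf I_{j-1}. \tag{33}
$$

Eq. (5) gives $\dot e_j=\chi_{j+1}-\chi_j$, so $-\chi_j$ is the energy current. Since $|\mathbf I_j|^2=2e_j-e_j^2$, the following density is nonnegative for $j\ge2$:

$$
g_j=e_{j-1}+e_j+\chi_j=\tfrac12\big(|\mathbf w_j|^2+e_{j-1}^2+e_j^2\big). \tag{34}
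$$

Differentiating the triple product $\chi_j$ for $j\ge2$ gives

$$
\dot\chi_j=\mathbf I_{j+1}\cdot\mathbf I_{j-1}-\mathbf I_j\cdot\mathbf I_{j-2}+(e_j-e_{j-1})(1+\boldsymbol\sigma_{j-1}\cdot\boldsymbol\sigma_{j+1}).
$$

We substitute $\boldsymbol\sigma_{j-1}\cdot\boldsymbol\sigma_{j+1}=(1-e_{j-1})(1-e_j)-\mathbf I_{j-1}\cdot\mathbf I_j$ and obtain the exact balance

$$
\begin{aligned}
\dot g_j&=F_j-F_{j-1}+R_j,\\
F_j&=|\mathbf I_j|^2+\chi_j+\chi_{j+1}+\mathbf I_{j-1}\cdot\mathbf I_{j+1}+\tfrac13e_j^3,\\
R_j&=-(e_j-e_{j-1})\,\mathbf I_{j-1}\cdot\mathbf I_j-\tfrac13(e_j-e_{j-1})^3 .
\end{aligned} \tag{35}
$$

At the interface we introduce the vector

$$
\mathbf z=\dot{\mathbf m}-\mathbf I_0+\mathbf m\times\mathbf I_0=\boldsymbol\tau/S-\mu\,\mathbf I_0+\mathbf m\times\mathbf I_0 . \tag{36}
$$

Solving the first expression for $\mathbf I_0$ turns Eq. (31) into

$$
\big(S-\tfrac\zeta2\big)\dot{\mathbf m}=\boldsymbol\tau+\tfrac12\,\mathbf m\times\dot{\mathbf m}+\boldsymbol\rho,\qquad |\boldsymbol\rho|^2=\tfrac12|\mathbf z|^2, \tag{37}
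$$

where $\boldsymbol\rho=-\frac12(\mathbf z+\mathbf m\times\mathbf z)$ for $K>0$. The torque $\boldsymbol\rho$ is the entire deviation from the LLG with the coefficients (29). To bound it we use

$$
Q=\tfrac12|\mathbf z|^2+\tfrac12|\mathbf w_1|^2+\sum_{j\ge2}g_j,\qquad \dot Q=\mathbf z\cdot\dot{\mathbf z}+\mathbf w_1\cdot\dot{\mathbf w}_1-F_1+\sum_{j\ge2}R_j . \tag{38}
$$

Consider first the sum over $R_j$. Suppose that $Q\le1/8$, so that all $e_j\le1/2$, and let $I_\infty=\sup_{j\ge1}|\mathbf I_j|$. Eq. (33) implies $\big||\mathbf I_j|-|\mathbf I_{j-1}|\big|\le|\mathbf w_j|$ and $\mathbf I_{j-1}\cdot\mathbf I_j=\mathbf I_{j-1}\cdot\mathbf w_j$. From $e_j=1-(1-|\mathbf I_j|^2)^{1/2}$ we get $|e_j-e_{j-1}|\le2I_\infty|\mathbf w_j|$. Hence $|R_j|\le3I_\infty^2|\mathbf w_j|^2$. Since $\mathbf I_j\to0$ as $j\to\infty$,

$$
I_\infty^3\le\sum_{j\ge2}\big||\mathbf I_j|^3-|\mathbf I_{j-1}|^3\big|\le3\sum_{j\ge2}(e_{j-1}+e_j)|\mathbf w_j|\le6Q .
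$$

Consequently

$$
\sum_{j\ge2}|R_j|\le(6Q)^{5/3}. \tag{39}
$$

Next consider the interface term

$$
\Gamma=\mathbf z\cdot(\dot{\mathbf z}-\dot{\boldsymbol\tau}/S)+\mathbf w_1\cdot\dot{\mathbf w}_1-F_1 .
$$

By the equations of motion it is a rotation-invariant polynomial in $\mathbf m,\boldsymbol\sigma_1,\boldsymbol\sigma_2,\boldsymbol\sigma_3,\boldsymbol\tau$. Fix $\mathbf m$. Near the Néel state we use as coordinates $\boldsymbol\tau$ and the components of the three bath spins perpendicular to $\mathbf m$. A rotation by $\pi$ about $\mathbf m$ reverses all these coordinates. Thus $\Gamma$ is even, and it equals its quadratic part up to a remainder of fourth order.

To find the quadratic part, write $i$ for the operator $\mathbf m\times$ on the tangent plane. To first order,

$$
\begin{gathered}
\mathbf w_1=\mathbf I_1-i\mathbf I_0,\qquad \dot{\mathbf I}_0=Ki(\mathbf w_1+\mathbf z),\qquad \dot{\mathbf I}_1=-i(\mathbf I_2-\mathbf I_0),\\
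\dot{\mathbf w}_1=\dot{\mathbf I}_1+K(\mathbf w_1+\mathbf z),\qquad \dot{\mathbf z}-\dot{\boldsymbol\tau}/S=-K(1+\mu i)(\mathbf w_1+\mathbf z).
\end{gathered}
$$

To second order, $F_1=(\mathbf I_1-i\mathbf I_0)\cdot(\mathbf I_1-i\mathbf I_2)=\mathbf w_1\cdot(\mathbf w_1+\dot{\mathbf I}_1)$. With $\beta=|\boldsymbol\tau|+|\mathbf I_0|+|\mathbf I_1|+|\mathbf I_2|$ it follows that

$$
\Gamma=-(1-K)|\mathbf w_1|^2-K|\mathbf z|^2-K\mu\,\mathbf z\cdot(\mathbf m\times\mathbf w_1)+O(\beta^4). \tag{40}
$$

The quadratic form is negative definite if $K\mu^2<4(1-K)$, which is condition (32).

Eqs. (33) and (36) give $|\mathbf I_0|\le|\mathbf z|+|\boldsymbol\tau|/|S|$ and $|\mathbf I_j|\le|\mathbf I_{j-1}|+|\mathbf w_j|$. Hence $\beta\le C(|\boldsymbol\tau|+Q^{1/2})$. While $Q$ and $\varepsilon$ are small we have $|\mathbf I_0|<K$, so $\mathbf m\cdot\boldsymbol\sigma_1$ cannot change sign. The first spins therefore stay near the Néel state, as the expansion requires.

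Let $Q_*=\max_xQ_x$. The bounds on $\mathbf H_x$ imply $|\boldsymbol\tau_x|\le C\varepsilon$ and $|\dot{\mathbf m}_x|\le C(\varepsilon+Q_*^{1/2})$. They also give

$$
|\dot{\boldsymbol\tau}_x|^2\le C\varepsilon^2(\varepsilon^2+Q_*)\le C(\varepsilon^4+Q_*^2).
$$

We insert Eqs. (39) and (40) into Eq. (38) and estimate $\mathbf z\cdot\dot{\boldsymbol\tau}/S$ by Young's inequality. As long as $Q_*$ stays below a fixed small constant, there is a $\nu>0$ with

$$
\dot Q_x+\nu|\boldsymbol\rho_x|^2\le C\big(Q_*^{5/3}+\varepsilon^4\big). \tag{41}
$$

Initially $Q_x=|\boldsymbol\tau_x(0)|^2/(2S^2)\le C_0\varepsilon^2$. While $Q_*\le2C_0\varepsilon^2$, the right side of Eq. (41) is $O(\varepsilon^{10/3})$. By continuity this bound on $Q_*$ persists up to a time $c_0\varepsilon^{-4/3}$. If all torques vanish initially, as when a field is switched on smoothly from equilibrium, then $Q_*(0)=0$. The right side is then $O(\varepsilon^4)$ while $Q_*\le\varepsilon^{12/5}$, and this persists up to a time $c_0\varepsilon^{-8/5}$. Integration of Eq. (41) gives the second result.

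*Under the conditions (31) and (32) there are constants $C,c_0>0$, independent of the number of moments, such that for small $\varepsilon$ and every $x$*

$$
\int_0^t|\boldsymbol\rho_x|^2dt'\le
\begin{cases}
C\varepsilon^2 & \text{for } t\le c_0\,\varepsilon^{-4/3},\\[2pt]
C\varepsilon^4t & \text{for } t\le c_0\,\varepsilon^{-8/5},\ \text{ if all }\boldsymbol\tau_x(0)=0 .
\end{cases} \tag{42}
$$

A precession period is of order $1/\varepsilon$. The two ranges thus contain about $\varepsilon^{-1/3}$ and $\varepsilon^{-3/5}$ periods. Over these ranges the root mean square of $\boldsymbol\rho_x$ is $O(\varepsilon^{5/3})$ and $O(\varepsilon^2)$, respectively, while the scale of the driving torque is $\varepsilon$.

Eq. (42) also bounds the distance from the solution $\bar{\mathbf m}_x$ of Eq. (37) with $\boldsymbol\rho=0$ and the same initial value. Solved for $\dot{\mathbf m}$, that equation has a Lipschitz constant $C\varepsilon$ in the maximum norm. The Gronwall and Cauchy-Schwarz inequalities give, in the two cases of Eq. (42),

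$$
\max_x|\mathbf m_x-\bar{\mathbf m}_x|\le Ce^{CT}\sqrt{\varepsilon T}\qquad\text{and}\qquad \max_x|\mathbf m_x-\bar{\mathbf m}_x|\le Ce^{CT}\varepsilon T . \tag{43}
$$

## V. Conclusion

We have derived the Landau-Lifshitz-Gilbert equation from Hamilton's principle for a Heisenberg ferromagnet in a bath of interacting spins. The derivation needs neither a constraint on the variations nor a coupling which breaks time reversal. In the long-wavelength limit the bath carries the past motion of each moment away as an exact nonlinear wave. The spin current of this wave supplies the Gilbert torque and shifts the gyromagnetic ratio. Both coefficients are fixed by the spin lengths, the sign of the coupling and the ratio $a/b$.

The spins are classical, the chains are not coupled directly to each other, and applied fields act on the moments only. The bath starts near its ground state, so thermal noise is not derived. After a singularity of the limiting solution, convergence is proved only along subsequences. The error bounds require a uniform bath and the conditions (31) and (32), and they give no rate for the spatial continuum limit. Extending the derivation to a thermally excited chain, and to the stochastic equation, remains open.
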